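\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}

\def\hat{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\indc}[1]{\mathbb I\{#1\}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\logit}{logit}

\title{Sharp Mixing Time and Random Initialization\\ of Metropolis-Hastings for Bayesian Community Detection}
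\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mixing time of the single-flip Metropolis-Hastings algorithm of Zhuo and Gao for stochastic block models with $n$ nodes and $K$ communities. Under the exact recovery condition, a chain with a warm start that makes $m_0$ mistakes mixes in $(K-1)n\log m_0+O(n)$ steps. This holds for the posterior itself, whereas the earlier bound, of order $n^3\log n$ near the threshold, was for a high power of the posterior. We then replace the warm start by uniformly random labels. For two communities of sufficiently different sizes, the mixing time is $(1+o(1))n\log n$. For two communities of nearly equal size it is polynomial, but at least of order $n^2/\log^2n$ near the threshold. For three communities it can exceed $\exp(n^{0.1})$.
\end{abstract}

\section{Introduction}

A Bayesian procedure on a large discrete space is usually carried out by running a Markov chain, so its statistical guarantees are useful only if the chain mixes in a reasonable time. Yang, Wainwright and Jordan \cite{YWJ} showed for variable selection that posterior concentration can be turned into a polynomial mixing bound through canonical paths. This method requires every relevant state to have a neighbor whose probability is larger by a power of the dimension. It pays for the initial state through the logarithm of its posterior probability, and it gives no information where the posterior is flat.

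Zhuo and Gao \cite{ZG} applied the method to community detection. For a variant of the model in \cite{PV}, they proved posterior strong consistency under the exact recovery condition $\liminf \bar nI/\log n>1$ (see Section \ref{sec:model}). They also bounded the mixing time of the single-flip Metropolis-Hastings algorithm by $O(n^4I)$, which is $O(n^3\log n)$ near the threshold. Their bound needs a warm start. It also needs the posterior to be raised to a power $\xi$, which diverges as the threshold is approached. The general bounds of Chang and Zhou \cite{CZ} improve the path method to the neighborhood size times the logarithm of the inverse initial probability. For a start with a linear number of mistakes, that quantity is of order $n^3I$, and polynomial posterior ratios are still assumed.

Several related algorithms have been analyzed. Zhang and Zhou \cite{ZZ} proved that a batched Gibbs sampler with a good initializer attains the minimax error in logarithmically many sweeps. Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW} obtained weak recovery of two communities by Glauber dynamics from any start, for a higher-temperature version of the posterior. Cohen-Addad et al.\ \cite{CKMS} showed that a greedy local search recovers two equal communities from a random bisection when the signal is strong. Bhamidi et al.\ \cite{BG} proved that a chain based on modularity has exponentially slow starting points when $K\geq3$. Initialization has also been studied for spiked matrix and Ising models \cite{GGY,PS}. To our knowledge, neither the order of the mixing time in \cite{ZG} nor the behavior of that chain from an uninformative start was known.

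This paper addresses both questions for the same model and algorithm as \cite{ZG}. From a warm start with $m_0$ mistakes, the mixing time is $(K-1)n\log m_0+O(n)$ for every $\xi\geq1$, and our notion of a warm start is weaker than theirs. From uniformly random labels, we prove rapid mixing to the posterior for two communities whose sizes are either sufficiently different or nearly equal, under the same signal condition. We also show that the warm start cannot simply be deleted from the first result. With two equal communities near the threshold, a random start costs at least a factor of order $n/\log^3n$, and with three communities it can destroy rapid mixing.

\textbf{Organization.} Section \ref{sec:model} describes the model and its posterior. Section \ref{sec:main} gives the algorithm and the main results. All remaining proofs are in Section \ref{sec:proofs}.

\textbf{Notations.} We write $H$ for the Hamming distance, $\|\cdot\|$ for the Euclidean and operator norms, and $\one$ for the all-ones vector. For a finite measure $\mu$, not necessarily normalized, $\mu(f)=\sum_x\mu(x)f(x)$. The positive constants $C,c$ may change from line to line. They may depend on the constants in the hypotheses, but not on $n$ or $\xi$. We always take $n$ large.

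\section{Bayesian Community Detection}\label{sec:model}

\subsection{Problem formulation}

The true assignment $Z^*\in[K]^n$ has all community sizes in $[n/(\beta K),\beta n/K]$. The adjacency matrix $A$ is symmetric with zero diagonal. Its entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $B_{Z_i^*Z_j^*}$, where $B_{aa}=p$ and $B_{ab}=q$ for $a\neq b$. Put
\[
I=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big),\qquad
\bar n=\begin{cases}n/2,&K=2,\\ n/(K\beta),&K\geq3.\end{cases}
\]
Let $\Gamma(Z)$ be the orbit of $Z$ under permutations of the labels, and let $\Gamma^*=\Gamma(Z^*)$.

\subsection{The posterior distribution}

The prior on $Z$ is uniform on the set $S_\alpha$ of assignments with all group sizes in $[n/(\alpha K),\alpha n/K]$. The connectivity probabilities are unknown and have independent $\mathrm{Beta}(\kappa_1,\kappa_2)$ priors. Let $n_{ab}(Z)$ and $O_{ab}(Z)$ be the numbers of pairs and of edges between groups $a$ and $b$. Then
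\[
\Pi(Z|A)\propto e^{F(Z)}\indc{Z\in S_\alpha},\qquad
F(Z)=\sum_{a\leq b}\log\mathrm{Beta}\big(O_{ab}+\kappa_1,\,n_{ab}-O_{ab}+\kappa_2\big).
\]
For $\xi\geq1$, let $\Pi_\xi$ be the probability measure proportional to $\Pi(\cdot|A)^\xi$. The following assumptions of \cite{ZG} are in force throughout.

\begin{condition}\label{con:signal}
The parameters $K\geq2$, $\alpha>\beta\geq1$ and $\kappa_1,\kappa_2>0$ are fixed. Moreover $q<p\to0$, $p\asymp q$, and $\liminf_n\bar nI/\log n>1$.
\end{condition}

For two equal communities, the last inequality is the threshold for exact recovery \cite{ABH}. We use one result of \cite{ZG}.

\begin{proposition}[Theorem 2.1 in \cite{ZG}]
Under Condition \ref{con:signal}, $\EE\,\Pi(\Gamma^*|A)\geq1-n\exp(-(1-o(1))\bar nI)$.
\end{proposition}

Raising the posterior to a power $\xi\ge1$ can only increase the mass of its modes. Hence, by Markov's inequality, with probability at least $1-n^{-c}$,
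\begin{equation}\label{eq:consistent}
\Pi_\xi(\Gamma^*)\geq1-n^{-c}\quad\text{for all }\xi\geq1.
\end{equation}

\section{Mixing time of the Metropolis-Hastings algorithm}\label{sec:main}

\subsection{The algorithm}

Write $Z^{i\to b}$ for the assignment $Z$ with node $i$ given the label $b$. One iteration from $Z_t$ is as follows.
\begin{description}
\item[Step 1] Draw $i\in[n]$ and then $b\in[K]\setminus\{Z_t(i)\}$ uniformly, and propose $Z'=Z_t^{i\to b}$.
\item[Step 2] Set $Z_{t+1}=Z'$ with probability $\min\{1,\Pi_\xi(Z')/\Pi_\xi(Z_t)\}$, and $Z_{t+1}=Z_t$ otherwise.
\end{description}
The choice $\xi=1$ targets the posterior. By label symmetry, $\Gamma(Z_t)$ is a Markov chain. Given $A$ and $Z_0$, let $\Delta_{Z_0}(t)$ be its total variation distance from stationarity at time $t$. As in \cite{ZG}, the mixing time is
\[
\tau_\eps(Z_0)=\min\{t:\Delta_{Z_0}(t')\leq\eps\text{ for all }t'\geq t\},
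\]
where $\eps\in(0,1)$ is fixed. We do not need to make the chain lazy.

Let $T^*$ be the hitting time of $\Gamma^*$. Distance from stationarity never increases, so a chain started at $\Gamma^*$ always has distance at most $1-\Pi_\xi(\Gamma^*)$. The strong Markov property gives one side of the inequality
\begin{equation}\label{eq:hit}
\big|\Delta_{Z_0}(t)-\PP(T^*>t\mid A,Z_0)\big|\leq1-\Pi_\xi(\Gamma^*),
\end{equation}
and comparing the masses of $\Gamma^*$ gives the other.

\subsection{Main results}

Let $m_0=\min_{Z\in\Gamma^*}H(Z_0,Z)$. When $K=2$ we encode $Z$ and $Z^*$ by vectors $\sigma,s\in\{\pm1\}^n$, with averages $\bar\sigma,\bar s$, and define their empirical covariance
\[
\omega(\sigma)=\frac1n\sum_i\sigma_i(s_i-\bar s).
\]

\begin{condition}\label{con:warm}
The initial assignment $Z_0\in S_\alpha$ satisfies one of the following:
\begin{itemize}
\item Case 1: $m_0\leq\gamma_*n$;
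\item Case 2: $K=2$ and $|\omega(Z_0)|\geq\omega_*:=C_*(nI)^{-1/4}$.
\end{itemize}
\end{condition}

\begin{thm}[Warm start]\label{thm:warm}
There are constants $\gamma_*,C_*,c>0$, and $C_\eps$ depending also on $\eps$, such that the following holds with probability at least $1-n^{-c}$. For all $\xi\geq1$ and all $Z_0\notin\Gamma^*$ satisfying Condition \ref{con:warm},
\[
\big|\tau_\eps(Z_0)-(K-1)n\log m_0\big|\leq C_\eps n.
\]
\end{thm}

Thus the chain has cutoff with a window of order at most $n$ whenever $m_0\to\infty$. The statement is uniform in $Z_0$, so the initializer may depend on the data.

\begin{remark}
Theorem \ref{thm:warm} covers the range of Theorem 3.1 in \cite{ZG}. That theorem assumes $m_0\leq\gamma_0n$, where either $\gamma_0=o(1)$, or $K=2$, $\gamma_0<1/(2\beta)$ and $(1-2\gamma_0)^4nI\to\infty$. In the second case $|\bar s|\leq1-1/\beta<1-2\gamma_0$ and $|\bar\sigma|\leq1-1/\alpha$, so $|\omega|\geq(1-2\gamma_0)/\alpha\gg\omega_*$. It also assumes $\xi\geq(1-\eps_0)/(2\eps_0)$, where $1-\eps_0=\limsup\log n/(\bar nI)$. This excludes $\xi=1$ unless $\liminf\bar nI/\log n\geq3/2$.
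\end{remark}

We next remove Condition \ref{con:warm}. In the next three theorems $Z_0$ is uniform on $S_\alpha$ and independent of $A$, and probabilities refer to the pair $(A,Z_0)$. When $K=2$, the true community sizes are denoted by $n_1,n_2$.

\begin{thm}[Random start, unequal sizes]\label{thm:unequal}
Let $K=2$, $\xi\geq1$ and $|n_1-n_2|\gg\sqrt{n/I}$. With probability $1-o(1)$,
\[
\tau_\eps(Z_0)=(1+o(1))\,n\log n.
\]
\end{thm}

Since $\sqrt{n/I}=O(n/\sqrt{\log n})$, this includes every limiting proportion other than $1/2$. In this regime the degrees carry information about the labels. For equal sizes they do not, and the behavior changes.

\begin{thm}[Random start, nearly equal sizes]\label{thm:equal}
Let $K=2$, $\xi=1$ and $|n_1-n_2|=O(\sqrt{\log n/I})$. There are constants $c,C>0$ such that, with probability $1-o(1)$,
\[
\frac{cn}{I\log n}\leq\tau_\eps(Z_0)\leq n^C.
\]
\end{thm}

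When $nI\asymp\log n$, the hypothesis allows $|n_1-n_2|=O(\sqrt n)$ and the lower bound is of order $n^2/\log^2n$. The intuition is that the posterior estimates its own interaction strength. At a random assignment the estimate is close to zero, and it must diffuse to a critical value before the communities begin to attract the chain.

\begin{thm}[Random start, three communities]\label{thm:three}
Let $K=3$, with community sizes $n/2,n/4,n/4$. Suppose $\alpha\geq10$, $nI\geq n^{3/4}$ and $\xi\geq1$. With probability $1-o(1)$, $\tau_\eps(Z_0)\geq\exp(n^{0.1})$.
\end{thm}

\begin{remark}
The results for random starts are not a complete classification. For $K=2$ we do not treat size differences between $\sqrt{\log n/I}$ and $\sqrt{n/I}$, or worst-case starts, and we do not determine the exponent in Theorem \ref{thm:equal}. Nothing is claimed below the exact recovery threshold.
\end{remark}

\section{Proofs}\label{sec:proofs}

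Section \ref{sec:prep} estimates the effect of one flip. The four theorems are proved in Sections \ref{sec:warm}--\ref{sec:three}. The lemmas behind Theorem \ref{thm:equal} are proved in Sections \ref{sec:poincare}--\ref{sec:tech}.

\subsection{Preparation}\label{sec:prep}

\subsubsection{Basic events}

Define
\[
\bar p=\frac{p+q}2,\quad\delta=\frac{p-q}2,\quad\iota=\frac1{\sqrt{n\bar p(1-\bar p)}},\quad\lambda=n\delta\iota,\quad W=\iota(A-\EE A).
\]
Then $\lambda^2\asymp n\delta^2/p\asymp nI\gtrsim\log n$, $\lambda=o(\sqrt n)$ and $\iota\lambda\leq2$. Given $Z$, let $r_{ik}$ be the number of nodes other than $i$ in group $k$, and let $d_{ik}$ be the number of them adjacent to $i$. Put $x_{ik}=d_{ik}/r_{ik}$ and $\hat B_{ab}=O_{ab}/n_{ab}$. With $z_t=(1-t)z_0+tz_1$, let
\begin{equation}\label{eq:psi}
\psi(x;z_0,z_1)=x\log\frac{z_1}{z_0}+(1-x)\log\frac{1-z_1}{1-z_0}=(z_1-z_0)\int_0^1\frac{x-z_t}{z_t(1-z_t)}\,dt.
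\end{equation}
The log-likelihood ratio for moving $i$ from its true community $a=Z_i^*$ to $b$ is
$\Delta^*_{ib}=\sum_kr_{ik}\psi(x_{ik};B_{ak},B_{bk})$, evaluated at $Z^*$.

\begin{lemma}
There are $c_0>0$ and an event $\cE$ of probability at least $1-n^{-c}$ on which \eqref{eq:consistent} holds and
\begin{equation}\label{eq:event}
\|W\|\leq C,\qquad\max_{i,k}\big|d_{ik}(Z^*)-\EE d_{ik}(Z^*)\big|\leq Cn\delta,\qquad
\sum_i\sum_{b\neq Z_i^*}e^{\Delta^*_{ib}/2}\leq e^{-c_0\lambda^2}.
\end{equation}
\end{lemma}

\begin{proof}
For independent edges of probability at most $p$ with $np\gtrsim\log n$, Theorem 5.2 of \cite{LR} gives $\|A-\EE A\|\leq C\sqrt{np}$ with probability at least $1-1/n$. The second bound is Bernstein's inequality, since $\sqrt{np\log n}\lesssim n\delta$. Finally, $\Delta_{ib}^*$ involves at least $2\bar n-1$ pairs, each contributing a factor $e^{-I/2}$ to $\EE e^{\Delta^*_{ib}/2}$. So the last sum has mean at most $Cne^{-\bar nI}\leq e^{-2c_0\lambda^2}$, and Markov's inequality applies.
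\end{proof}

On $\cE$ all degrees are $O(np)$. Also, for every $Z$ whose groups have sizes of order $n$,
\begin{equation}\label{eq:Bhat}
\hat B_{ab}=\EE\hat B_{ab}+O(\delta/\lambda)\asymp p .
\end{equation}

\subsubsection{Posterior ratios}

\begin{lemma}\label{lm:flip}
On $\cE$, for every $Z\in S_\alpha$, node $i$ and labels $a\neq b$, there is a symmetric matrix $B'$, lying entrywise between $\hat B(Z^{i\to a})$ and $\hat B(Z^{i\to b})$, such that
\[
F(Z^{i\to b})-F(Z^{i\to a})=\sum_kr_{ik}\,\psi(x_{ik};B'_{ak},B'_{bk})+O(1/n).
\]
\end{lemma}

\begin{proof}
For each $k$, the move subtracts $(d_{ik},r_{ik})$ from $(O_{ak},n_{ak})$ and adds it to $(O_{bk},n_{bk})$. Apply the mean value theorem along this segment, on which each ratio $O_{kl}/n_{kl}$ is monotone. The digamma function is $\log x+O(1/x)$. So at a point with ratios $B'$,
\[
\frac{\partial F}{\partial O_{kl}}=\logit B'_{kl}+O\Big(\frac1{n^2p}\Big),\qquad
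\frac{\partial F}{\partial n_{kl}}=\log(1-B'_{kl})+O\Big(\frac1{n^2}\Big).
\]
Since $d_{ik}=O(np)$ and $r_{ik}\leq n$, the claim follows.
\end{proof}

The next lemma counts unstable nodes through the spectral norm, a device familiar from the analysis of batch iterations \cite{ZZ}.

\begin{lemma}\label{lm:local}
There is $\gamma_*>0$ with the following property on $\cE$. If $m=H(Z,Z^*)\leq3\gamma_*n$, then $Z\in S_\alpha$, and all but at most $Cm/\lambda^2$ nodes $i$ satisfy
\[
F(Z^{i\to b})-F(Z^{i\to Z_i^*})\leq\Delta^*_{ib}+c_0\lambda^2\quad\text{for all }b\neq Z_i^*.
\]
\end{lemma}

\begin{proof}
The first claim holds for small $\gamma_*$ because $\alpha>\beta$. Let $a=Z_i^*$, $\tilde d_{ik}=d_{ik}-r_{ik}B_{ak}$ and $\gamma=\gamma_*+1/\lambda$. The $k$th summand in Lemma \ref{lm:flip} is
\[
\tilde d_{ik}(Z)\,(\logit B'_{bk}-\logit B'_{ak})+r_{ik}\,\psi(B_{ak};B'_{ak},B'_{bk}).
\]
By \eqref{eq:Bhat}, $B'=B+O(\gamma\delta)$. The difference of logits is $O(\delta/p)$. Replacing $(Z,B')$ by $(Z^*,B)$ changes this difference by $O(\gamma\delta/p)$ and changes the second term by $O(\gamma\lambda^2)$. With $v_k(j)=\indc{Z_j=k}-\indc{Z_j^*=k}$, we have
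\[
\tilde d_{ik}(Z)=\tilde d_{ik}(Z^*)+\iota^{-1}(Wv_k)_i+O(m\delta),\qquad \tilde d_{ik}(Z^*)=O(n\delta).
\]
Hence $F(Z^{i\to b})-F(Z^{i\to a})=\Delta^*_{ib}+O\big(\gamma\lambda^2+\lambda\sum_k|(Wv_k)_i|\big)$. Take $\gamma_*$ small and use $\sum_k\|Wv_k\|^2\leq Cm$.
\end{proof}

\subsubsection{Two communities}

Let $K=2$. Let $u_+,u_-$ be the averages of $s$ over the two groups of $\sigma\in S_\alpha$, and $u=\max\{|u_+|,|u_-|\}$. Then $\bar s$ lies between $u_-$ and $u_+$, and $\omega=\frac12(1-\bar\sigma^2)(u_+-u_-)$. Therefore $\max\{|\bar s|,|\omega|\}\leq u\leq|\bar s|+C|\omega|$. We measure the noise by
\[
\zeta(\sigma)=\Big\|\Big(\frac1{\sqrt n},\ \frac{\one^TW\one}n,\ \bar\sigma,\ \frac{\one^TW\sigma}n,\ \frac{\sigma^TW\sigma}n\Big)\Big\|,\qquad
\chi_i=1+|(W\one)_i|+|(W\sigma)_i|.
\]
On $\cE$ we have $\zeta\leq C$ and $\sum_i\chi_i^2\leq Cn$. Flipping node $i$ changes the vector defining $\zeta$ by $O(\chi_i/n)=O(n^{-1/2})$. The indicator of group $k\in\{\pm1\}$ is $(\one+k\sigma)/2$, and $\EE A_{ij}=\bar p+\delta s_is_j$ for $i\ne j$. It follows that
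\begin{equation}\label{eq:two}
\hat B_{ak}=\bar p+\delta\big(u_au_k+O(\zeta/\lambda)\big),\qquad
x_{ik}=\bar p+\delta\big(s_iu_k+O(\chi_i/\lambda)\big).
\end{equation}

\begin{lemma}\label{lm:two}
There is $c_1>0$ with the following property on $\cE$. Suppose $\sigma\in S_\alpha$, $\omega>0$ and $\zeta\leq c_1\lambda\omega u$. Put $g=\lambda^2\omega u^2$ and $G_i=F(\sigma^{i\to s_i})-F(\sigma^{i\to-s_i})$. Then for every $i$,
\[
g\Big(c-\frac{C\chi_i}{\lambda u}\Big)\leq G_i\leq Cg\Big(1+\frac{\chi_i}{\lambda u}\Big).
\]
\end{lemma}

\begin{proof}
A flip changes $u_\pm$ by $O(1/n)$ and $\zeta$ by $O(\zeta)$, so the first formula in \eqref{eq:two} also holds for the matrix $B'$ of Lemma \ref{lm:flip}. Let $u^{(t)}=(1-t)u_-+tu_+$. In \eqref{eq:psi} with $z_0=B'_{-,k}$ and $z_1=B'_{+,k}$, we obtain
\[
s_i(z_1-z_0)(x_{ik}-z_t)=\delta^2\Big[(u_+-u_-)u_k^2(1-s_iu^{(t)})+O(c_1\omega u^2)+O(\omega u\chi_i/\lambda)\Big].
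\]
The factor $1-s_iu^{(t)}$ lies in $[0,2]$, and its integral over $t$ is at least $(1-|\bar s|)/2\geq1/(2\beta)$. Also $r_{ik}\delta^2/(z_t(1-z_t))\asymp\lambda^2$. Sum over $k$ and take $c_1$ small. The error $O(1/n)$ is absorbed because $g/(\lambda u)\geq\zeta/c_1\geq n^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:warm}}\label{sec:warm}

Fix $A\in\cE$ and put $N=(K-1)n$. By \eqref{eq:hit} it suffices to estimate $T^*$.

\paragraph{Lower bound.} Fix an element of $\Gamma^*$ and $m_0$ nodes at which $Z_0$ differs from it. To reach this element, each of these nodes must be offered the required label. The time this takes is a sum of independent geometric variables with means $N/j$, $1\leq j\leq m_0$. Its mean is at least $N\log m_0$ and its variance is at most $2N^2$. Thus, for every start with $m_0\ge1$,
\begin{equation}\label{eq:coupon}
\PP\big(T^*\leq N(\log m_0-x)\big)\leq2K!/x^2\qquad(x>0).
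\end{equation}

\paragraph{Small mistake region.} Suppose $m_0\leq\gamma_*n$, and relabel so that $m_t=H(Z_t,Z^*)$ starts at $m_0$. Stop when $m_t=0$ or $m_t\geq2\gamma_*n$. By \eqref{eq:event},
\[
\sum_i\sum_{b\neq Z_i^*}e^{(\Delta^*_{ib}+c_0\lambda^2)/2}\leq e^{-c_0\lambda^2/2}.
\]
In particular, every $\Delta^*_{ib}+c_0\lambda^2$ is negative. Consider the nodes that are not exceptional in Lemma \ref{lm:local}. Corrections of these nodes are always accepted, and the acceptance probabilities of new mistakes among them sum to at most $e^{-c_0\lambda^2/2}$. So, before stopping,
\[
\PP(m_{t+1}=m_t-1\mid Z_t)\geq\Big(1-\frac C{\lambda^2}\Big)\frac{m_t}N,\qquad
\PP(m_{t+1}=m_t+1\mid Z_t)\leq\frac{Cm_t}{\lambda^2N}.
\]
The stopped process $2^{m_t}$ is therefore a supermartingale, and the upper boundary is reached with probability at most $2^{-\gamma_*n}$. The mean of $m_t$ on the event that we have not stopped contracts by a factor $1-(1-C/\lambda^2)/N$ per step. Since $\log m_0=O(\lambda^2)$,
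\begin{equation}\label{eq:upper}
\PP\big(T^*>N(\log m_0+x)\big)\leq Ce^{-x/2}+2^{-\gamma_*n}\qquad(x>0).
\end{equation}

\paragraph{Large mistake region.} Suppose $K=2$ and $m_0>\gamma_*n$, and relabel so that $\omega(Z_0)\geq\omega_*$. Stop when $\omega<\omega_*/2$ or $H(Z_t,Z^*)\leq\gamma_*n$. If $C_*$ is large, Lemma \ref{lm:two} applies before stopping, with $\lambda u\gtrsim\sqrt\lambda$ and $g\gtrsim\sqrt\lambda$. Hence all but $O(n/\lambda)$ nodes have $G_i\gtrsim\sqrt\lambda$.

At least $cn$ misclassified nodes can be corrected without leaving $S_\alpha$. This is clear if every flip is feasible. Otherwise one group has the largest size allowed in $S_\alpha$. Since $\alpha>\beta$, this group contains $cn$ misclassified nodes, and they are free to leave it.

So a step makes a correction with probability at least $c$, and a new mistake with probability $o(1)$. A correction increases $n\omega$ by at least $2/\beta$, and a mistake decreases it by at most $4$. Thus $e^{-n\omega}$ contracts in conditional mean by a factor $1-c$ per step. Consequently we stop within $Cn$ steps with probability $1-o(1)$, and we stop with $\omega<\omega_*/2$ with probability at most $e^{-n\omega_*/2}=o(1)$. Now apply \eqref{eq:upper}. Together with \eqref{eq:coupon}, this proves the theorem. \qed

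\medskip
We record one consequence: on $\cE$, uniformly over starts with $|\omega|\geq\omega_*$,
\begin{equation}\label{eq:finish}
T^*\leq(1+o(1))\,n\log n\quad\text{with probability }1-o(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:unequal}}

Put $M=\lambda|\bar s|$, so that $M\to\infty$ and $M\leq\sqrt n$. We have $\EE\zeta(Z_0)^2\leq C/n$, and $\sqrt n\,\omega(Z_0)/\sqrt{1-\bar s^2}$ is asymptotically standard normal. So with probability $1-o(1)$, the event $\cE$ holds, $m_0\geq n/3$, and, after swapping the labels if necessary,
\[
\omega(Z_0)\geq2(Mn)^{-1/2},\qquad\zeta(Z_0)\leq\tfrac12M^{1/4}n^{-1/2}.
\]
Fix such $A$ and $Z_0$. By \eqref{eq:coupon} and \eqref{eq:finish}, it suffices to show that $\omega$ reaches $\omega_*$ in $o(n\log n)$ steps with probability $1-o(1)$. For a constant $C_1$ chosen below, let
\[
\cR=\big\{\sigma:(Mn)^{-1/2}\leq\omega<\omega_*,\ \ \zeta\leq C_1\omega+M^{1/4}n^{-1/2}\big\}.
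\]
In $\cR$ we have $\bar\sigma=o(1)$, so every flip is feasible. Also $\zeta=o(M\omega)$ and $\lambda u\geq M$, so Lemma \ref{lm:two} applies. The number $\bar g=\min\{1,\xi g\}$ satisfies
\[
\bar g\geq\min\{1,M^2\omega\}\geq M/\sqrt n,\qquad\omega=o(\bar g).
\]

Let $\rho_i$ be the probability that a proposed flip of $i$ is rejected. By Lemma \ref{lm:two}, $\rho_i\leq C\bar g\chi_i$. A misclassified node has $\rho_i=0$ unless $\chi_i\geq cM$, so these nodes contribute $O(n\bar g/M)$ to $\sum_i\rho_i$. There are at least $cn$ correct nodes because $\omega>0$, and all but $o(n)$ of them have $\rho_i\geq c\bar g$. Writing $d\omega$ for the increment in one step, we get
\[
n\,\EE[d\omega\mid\sigma]=-2\omega+\frac2n\sum_i\rho_i\sigma_i(s_i-\bar s)\geq c\bar g.
\]
Let $v$ be the vector defining $\zeta$, and let $v+\mathbf d_i$ be its value after flipping $i$. Then $\sum_i\mathbf d_i=-(0,0,2v_3,2v_4,4v_5)$ has nonpositive inner product with $v$. Since $\|v+\mathbf d\|\leq\zeta+v^T\mathbf d/\zeta+\|\mathbf d\|^2/(2\zeta)$,
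\[
n\,\EE[d\zeta\mid\sigma]\leq\sum_i\rho_i\|\mathbf d_i\|+\frac1\zeta\sum_i\|\mathbf d_i\|^2\leq C\bar g+\frac C{\sqrt n}\leq C\bar g.
\]
The constants in these two bounds do not depend on $C_1$. Choose $C_1$ so that $\zeta-C_1\omega$ has drift at most $-\bar g/n$.

Its increments are $O(n^{-1/2})$ and have second moment $O(n^{-2})$, while $|d\omega|\leq4/n$. Using $\bar g\geq M/\sqrt n$ and $e^x\leq1+x+Cx^2$ for bounded $x$, we see that
\[
\exp\big(\sqrt n(\zeta-C_1\omega)\big)\quad\text{and}\quad\exp\big(-M^{3/4}\sqrt n\,\omega\big)
\]
are supermartingales until the chain leaves $\cR$. So it leaves with $\omega\geq\omega_*$, except with probability at most $2\exp(-M^{1/4}/2)$.

Finally, $n\omega\bar g\geq\sqrt M$, so $\log\omega$ has drift at least $c\bar g/(n\omega)-C/(n\omega)^2\geq c\bar g/(2n\omega)$. Thus $\omega+M^{-2}\log\omega$ has drift at least $c/n$ in $\cR$. The mean exit time is at most $Cn(1+M^{-2}\log n)=o(n\log n)$. \qed

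\subsection{Proof of Theorem \ref{thm:equal}}

Here and in Sections \ref{sec:poincare} and \ref{sec:free}, $\xi=1$ and $\lambda|\bar s|\leq C\sqrt{\log n/n}$. Let
\[
Y=s^T\sigma,\qquad\Omega=\{\sigma\in S_\alpha:|Y|<2n\omega_*\}.
\]
Every state of $S_\alpha\setminus\Omega$ has $|\omega|\geq\omega_*$.

\subsubsection{The posterior as a mixture}

For a pair $e=\{i,j\}$ and $\theta=(\theta_0,\theta_1,\theta_2)$, write $s_e=s_is_j$, $\sigma_e=\sigma_i\sigma_j$, $|\theta|=\max_l|\theta_l|$, and
\[
X_e=\iota(A_e-\bar p)=W_e+\lambda s_e/n,\qquad
\theta_e=\theta_0+\theta_1(\sigma_i+\sigma_j)+\theta_2\sigma_e,\qquad\eta=\lambda\theta_2 .
\]
Parametrize the three unknown connectivity probabilities as $\bar p+\delta\theta_e/\lambda$. The likelihood is then proportional to
\[
\mu_\theta(\sigma)=2^{-n}\prod_e(1+X_e\theta_e).
\]
Let $\pi(\sigma)$, for $\sigma\in S_\alpha$, be the average of $\mu_\theta(\sigma)$ over the prior of $\theta$. This is an unnormalized version of the posterior.

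By \eqref{eq:two}, the maximizer $\hat\theta$ of $\theta\mapsto\mu_\theta(\sigma)$ satisfies
\begin{equation}\label{eq:mle}
|\hat\theta|\leq C(\zeta+\lambda u^2).
\end{equation}
On $\cE$ this is at most a constant integer $R\ge1$ for all $\sigma\in\Omega$. From now on $|\theta|\leq R$. Let $\Theta=n^{-2}\mathbb Z^3\cap[-R,R]^3$. On bounded sets, $\log\mu_\theta(\sigma)$ is $n^2$-Lipschitz in $\theta$ and the prior density is at least $n^{-C}$. Therefore, on $\cE$,
\begin{equation}\label{eq:sandwich}
\mu_\theta\leq n^C\pi\ \text{ on }S_\alpha,\qquad\pi\leq\mu_{\hat\theta}\leq C\sum_{\theta\in\Theta}\mu_\theta\ \text{ on }\Omega.
\end{equation}

We have $\EE\mu_\theta(\sigma)=2^{-n}\prod_e(1+\lambda s_e\theta_e/n)$ and
\begin{equation}\label{eq:identity}
\frac\lambda n\sum_es_e\theta_e=\frac{\eta Y^2}{2n}+\lambda\bar s\theta_1Y+\frac{n\lambda\bar s^2\theta_0}2-\lambda\Big(\frac{\theta_0+\theta_2}2+\theta_1\bar\sigma\Big).
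\end{equation}
The last three terms are $o(n)$ for every $\sigma$. The middle two are at most $Y^2/(8n)+C\log n$ in total. For $\sigma\in S_\alpha$ we have $\sum_e\theta_e^2\geq cn^2|\theta|^2$. So the inequality $\log(1+x)\leq x-x^2/4$, valid for small $x$, supplies a term $-c\lambda^2|\theta|^2$, which offsets the last term of \eqref{eq:identity} up to a constant. Thus
\begin{equation}\label{eq:first}
\EE\mu_\theta(\sigma)\leq n^C2^{-n}\exp\big((\eta+\tfrac14)Y^2/(2n)\big),\qquad\sigma\in S_\alpha.
\end{equation}
Since $2^{-n}\sum_\sigma e^{3Y^2/(8n)}\leq2$, Markov's inequality gives, with probability $1-o(1)$,
\begin{equation}\label{eq:light}
\sum_{\theta\in\Theta:\ \eta\leq1/2}\mu_\theta(S_\alpha)\leq n^C.
\end{equation}

\subsubsection{Upper bound}

Write $\sigma\sim\sigma'$ for unordered pairs at Hamming distance one. For a small constant $c$, set
\[
\cD(f)=\sum_{\sigma\sim\sigma'\in S_\alpha}\min\{\pi(\sigma),\pi(\sigma')\}\,(f(\sigma)-f(\sigma'))^2,\qquad
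\cD^+(f)=\cD(f)+e^{-cn}\|f\|_\infty^2.
\]

\begin{lemma}\label{lm:poincare}
With probability $1-o(1)$ there is a measure $\pi_1\leq n^C\pi$ on $\Omega$, of total mass at most $n^C$, such that every $f$ vanishing outside $\Omega$ satisfies
\[
\mu_0(f^2)\leq n^C\cD^+(f),\qquad\pi(f^2)\leq n^C\cD^+(f)+\pi_1(f^2).
\]
\end{lemma}

The proof is deferred to Section \ref{sec:poincare}. Note that $\mu_0$ is the uniform law on the cube. The lemma does not exclude traps. It confines them to a measure of polynomial mass, which is enough for a uniform start. Our use of dissipation together with a decomposition into high-temperature Ising models follows an idea of \cite{LMRRW}.

Run the chain at the times of a Poisson process of rate $n$, so that its Dirichlet form is $\cD$, and kill it when it leaves $\Omega$. Let $\varphi_t$ be the density of the killed law with respect to $\pi$. Then $\pi(\varphi_t)$ is the survival probability. The initial law is at most $2\mu_0$, so \eqref{eq:sandwich} and reversibility give $0\leq\varphi_t\leq n^C$.

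Let $T=n^{C'}$. The other constants below do not depend on $C'$. The spectral theorem gives $\cD(\varphi_{2t})\leq\pi(\varphi_0^2)/t\leq n^C/t$. By the first inequality of the lemma, for $t\geq T$,
\[
\pi(\varphi_t^2)=\pi(\varphi_0\varphi_{2t})\leq2\mu_0(\varphi_{2t}^2)^{1/2}\leq n^CT^{-1/2}.
\]
By Cauchy--Schwarz, $\pi_1(\varphi_t)\leq n^CT^{-1/4}$.

Let $r=1+n^{-2}$, so that $\varphi_t^r\leq2\varphi_t$. The inequality $(a-b)(a^{r-1}-b^{r-1})\geq4(r-1)r^{-2}(a^{r/2}-b^{r/2})^2$ for $a,b\geq0$ yields
\[
-\frac d{dt}\pi(\varphi_t^r)\geq n^{-2}\cD(\varphi_t^{r/2}).
\]
Hence some $t\in[T,2T]$ has $\cD(\varphi_t^{r/2})\leq2n^2/T$. For this $t$, the second inequality of the lemma gives $\pi(\varphi_t^r)\leq n^CT^{-1/4}$. By \eqref{eq:sandwich}, $\pi(\Omega)\leq e^{n^2}$, so H\"older's inequality gives $\pi(\varphi_t)\leq e\,\pi(\varphi_t^r)^{1/r}$. This is $o(1)$ if $C'$ is large.

Thus the discrete chain leaves $\Omega$ within $4nT$ steps with probability $1-o(1)$. The upper bound follows from \eqref{eq:finish} and \eqref{eq:hit}.

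\subsubsection{Lower bound}

Let $a>0$ be a small constant. If $I>a/\log^2n$, the bound follows from \eqref{eq:coupon}, since $m_0\geq n/3$ with probability $1-o(1)$. Assume $I\leq a/\log^2n$, and work on $\cE$ and \eqref{eq:light}. Put $\phi=\zeta+|\omega|$ and $\Omega_0=\{\sigma\in S_\alpha:\phi\leq4c_2/\lambda\}$.

If $c_2$ is small, \eqref{eq:mle} gives $|\hat\theta|\leq1/(4\lambda)$ on $\Omega_0$. So $\pi(\Omega_0)\leq n^C$ by \eqref{eq:light}. By \eqref{eq:sandwich}, the initial law restricted to $\Omega_0$ is at most $n^{C}\pi(\cdot\mid\Omega_0)$, with $C$ independent of $a$.

Consider the chain $\sigma^{(t)}$ that also rejects moves out of $\Omega_0$. Let $P$ be its kernel, and start it from its reversible law $\pi(\cdot\mid\Omega_0)$. The forward-backward decomposition of Lyons and Zheng \cite{LZ} reads
\begin{multline*}
2\big[\phi(\sigma^{(t)})-\phi(\sigma^{(0)})\big]=\sum_{j=1}^t\big[\phi(\sigma^{(j)})-P\phi(\sigma^{(j-1)})\big]\\
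-\sum_{j=1}^t\big[\phi(\sigma^{(j-1)})-P\phi(\sigma^{(j)})\big]+O(n^{-1/2}).
\end{multline*}
The first sum is a martingale, and the second is a martingale in reversed time. Their increments are $O(n^{-1/2})$, with conditional variances at most $Cn^{-3}\sum_i\chi_i^2\leq Cn^{-2}$. Bernstein's inequality for martingales \cite{Fr} gives
\[
\PP\big(\phi(\sigma^{(t)})-\phi(\sigma^{(0)})\geq c_2/\lambda\big)\leq2\exp\Big(-c\min\Big\{\frac{n^2}{t\lambda^2},\frac{\sqrt n}\lambda\Big\}\Big).
\]
For $t\leq t_0=an/(I\log n)$ this is at most $2n^{-c/\sqrt a}$. When $a$ is small, the bound survives a union over $t\leq t_0$ and the factor $n^C$ from the change of initial law.

With probability $1-o(1)$ we have $\phi(Z_0)\leq c_2/\lambda$, because $\EE\phi(Z_0)^2\leq C/n$. The original and restricted chains agree while $\phi\leq2c_2/\lambda$. So with probability $1-o(1)$ the original chain stays in $\Omega_0$ until time $t_0$, and $T^*>t_0$. Markov's inequality over $Z_0$ and \eqref{eq:hit} complete the proof. \qed

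\subsection{Proof of Theorem \ref{thm:three}}\label{sec:three}

Let community $1$ be the large one, and let $w_a$ be the proportion of group $a$ that belongs to it. Order the labels so that $w_1\geq w_2\geq w_3$ at time zero. Define an \emph{ideal chain} with the same proposals. Among proposals that stay in $S_\alpha$, it accepts exactly those that move a node of community $1$ to a smaller label, or any other node to a larger label. This chain is independent of $A$ and makes at most $2n$ moves. We show that the real chain follows it.

\paragraph{Step 1: the order persists.} We claim that, with probability $1-o(1)$, every state of the ideal chain has
\begin{equation}\label{eq:order}
w_1-w_2\geq n^{-0.6},\qquad w_2-w_3\geq n^{-0.6},\qquad w_2\in[1/3,2/3].
\end{equation}
Let $v_a$ and $v_a'$ be the fractions of community $1$ and of its complement that lie in group $a$, so $w_a=v_a/(v_a+v_a')$. By the central limit theorem we may assume that initially $v_a,v_a'=1/3+O(n^{-0.45})$ and both gaps are at least $n^{-0.55}$.

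Propose each pair of a node and a label at rate one in continuous time. Until a size constraint is reached, the nodes move independently. From exactly uniform fractions, the means of $v_a$ and of $v'_{4-a}$ would both be $v_a^\circ$, where
\[
v_1^\circ=1-\tfrac23e^{-t},\qquad v_2^\circ=\tfrac23e^{-t}-\tfrac13e^{-2t},\qquad v_3^\circ=\tfrac13e^{-2t}.
\]
The corresponding proportions satisfy $w_2^\circ=1/2$ and $w_1^\circ=1-w_3^\circ\geq1/2+c\min\{t,1\}$. Apply Bernstein's inequality to the number of moves of each type, on a time grid of mesh $1/n$. Uniformly on bounded time intervals, with probability $1-o(1)$,
\[
w_a(t)-w_a(0)=w_a^\circ(t)-\tfrac12+O\Big(tn^{-0.45}+\sqrt{t\log n/n}+\log n/n\Big).
\]
The error is $o(1)\,t+O(n^{-0.9})$, so \eqref{eq:order} holds until a constraint is reached.

This happens at a bounded time, when group $2$ shrinks to size $n/(3\alpha)+O(1)$. At that time $v_2,v_2'=1/(3\alpha)+o(1)$. Since $v_2^\circ\geq e^{-t}/3$, also $v_3,v_1'\leq1/(3\alpha^2)+o(1)$. Afterwards $v_3,v_1'$ can only decrease and $v_1,v_3'$ can only increase, so $w_1\geq0.9$ and $w_3\leq0.1$. Only the nodes counted by $v_3$ and $v_1'$ can enter group $2$, and each departure requires an earlier entry. Hence $v_2$ and $v_2'$ stay within $2/(3\alpha^2)+o(1)$ of $1/(3\alpha)$. As $\alpha\geq10$, \eqref{eq:order} holds forever.

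\paragraph{Step 2: the small communities stay mixed.} The law of the ideal chain is invariant under permutations of the nodes outside community $1$. Apply Hoeffding's inequality for sampling without replacement to each of its at most $2n+1$ states. With probability $1-o(1)$, in every group of every state, the counts of communities $2$ and $3$ differ by $O(\sqrt{n\log n})$. In particular, the ideal chain never visits $\Gamma^*$.

\paragraph{Step 3: comparison.} The ideal states are independent of $A$. By Bernstein's inequality, with probability $1-o(1)$, all these states and their neighbors have $\hat B-\EE\hat B=O(\sqrt{p\log n}/n)$ and $x_{ik}-\EE x_{ik}=O(\sqrt{p\log n/n})$. Put $\ell_k=(3w_k-1)/2$. Using Step 2 and $\lambda^2\gtrsim n^{3/4}$, the quantities in Lemma \ref{lm:flip} are
\begin{align*}
B'_{ak}&=q+2\delta\big[w_a\ell_k+(1-w_k)/2+O(n^{-0.8})\big],\\
x_{ik}&=q+2\delta\big[\indc{Z_i^*=1}\ell_k+(1-w_k)/2+o(1)\big].
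\end{align*}
So, for a move from $a$ to $b$, the numerator in \eqref{eq:psi} is
\[
(z_1-z_0)(x_{ik}-z_t)=4\delta^2(w_b-w_a)\Big[\ell_k^2\big(\indc{Z_i^*=1}-(1-t)w_a-tw_b\big)+o(1)\Big].
\]
We have $\ell_1\geq1/4$ because $w_1\geq1/2$, and $(w_a+w_b)/2\in[1/6,5/6]$ by \eqref{eq:order}. Hence, on $\cE$, the change in $F$ has absolute value at least $c\lambda^2n^{-0.6}\geq cn^{0.15}$. It is positive exactly for the feasible proposals that the ideal chain accepts.

The two chains thus separate with probability at most $\exp(-cn^{0.15})$ per step. So $T^*>\exp(n^{0.1})$ with probability $1-o(1)$. Markov's inequality over $(A,Z_0)$ and \eqref{eq:hit} finish the proof. \qed

\subsection{Proof of Lemma \ref{lm:poincare}}\label{sec:poincare}

We work on $\cE$, although expectations over $A$ are unconditional. By \eqref{eq:sandwich} it suffices to treat each $\mu_\theta$, $\theta\in\Theta$, separately. We choose a large constant $L$, then a large constant $C_0\geq4$, and then a small constant $\eps_1$.

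Let $\tilde\PP$ be the law of $A$ reweighted by $\mu_\theta(\sigma)$, for fixed $\theta$ and $\sigma$. For any event $\mathcal B$,
\begin{equation}\label{eq:tilt}
\EE\big[\mu_\theta(\sigma)\indc{\mathcal B}\big]=\EE[\mu_\theta(\sigma)]\,\tilde\PP(\mathcal B).
\end{equation}
Under $\tilde\PP$ the edges are independent. The odds of each edge are multiplied by a factor $1+O(\iota)$ that depends only on $\sigma_i,\sigma_j$. Moreover $\tilde\EE W_e=(1+o(1))\theta_e\EE W_e^2$. We also use the concentration inequality of Lemma \ref{lm:conc}, where the gradient $\nabla$ is defined.

\paragraph{Case 1: $\eta\leq1/2$.} By \eqref{eq:sandwich} and \eqref{eq:light}, these measures can be included in $\pi_1$.

\paragraph{Case 2: $\eta\geq C_0$.} Let $\cG$ be the generator on $S_\alpha$ that jumps from $\sigma$ to a neighbor $\sigma'$ at rate $\mu_\theta(\sigma')/(\mu_\theta(\sigma)+\mu_\theta(\sigma'))$. Let $\Omega_\theta=\{\sigma\in\Omega:\cG|Y|<1\}$. Summation by parts, Cauchy--Schwarz and \eqref{eq:sandwich} give
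\[
\mu_\theta(f^2\,\cG|Y|)\leq n^C\sqrt{\cD(f)\,\mu_\theta(f^2)}.
\]
Since $\cG|Y|\geq-2n$ everywhere, it follows that
\[
\mu_\theta(f^2)\leq n^C\cD(f)+(4n+2)\,\mu_\theta\big(f^2\indc{\Omega_\theta}\big).
\]
The last term can be included in $\pi_1$ once we show that the sets $\Omega_\theta$ have polynomial mass. By symmetry we consider $Y\geq0$, where $\cG|Y|\geq\cG Y$. The local field is
\[
\Phi_i=\frac12\log\frac{\mu_\theta(\sigma^{i\to+})}{\mu_\theta(\sigma^{i\to-})}=\sum_{j\neq i}\big[X_{ij}(\theta_1+\theta_2\sigma_j)+O(X_{ij}^2)\big].
\]
For $\sigma\in\Omega$, each of the four values of $(\sigma_i,s_i)$ is taken by at least $n/(5\alpha)$ nodes.

First suppose $\eta Y>Ln$. On $\cE$ we have $s_i\Phi_i=\eta Y/n+O(\chi_i)$, so all but $Cn/L^2$ nodes have $s_i\Phi_i\geq L/2$. At least $n/(5\alpha)$ corrections are feasible. Hence $\cG Y\geq n/(5\alpha)-Cn/L^2-2ne^{-L}\geq1$ for large $L$, and $\sigma\notin\Omega_\theta$.

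Now suppose $\eta Y\leq Ln$. States with a neighbor outside $S_\alpha$ have $|\bar\sigma|\geq c$. By \eqref{eq:first}, their expected mass is at most $n^C\exp(L^2n/C_0-c^2n/2)\leq1$ for large $C_0$. States with $\eta Y\leq C_0\sqrt{n\log n}$ have $\eta Y^2/n\leq C_0\log n$, so their expected mass is polynomial. At the remaining states,
\[
\cG Y=V-Y,\qquad V=\sum_is_i\tanh\Phi_i .
\]

We bound $\tilde\EE V$ from below. Up to an additive constant depending on $\sigma_i$, the field $\Phi_i$ is linear in the $A_{ij}$, with coefficient $\iota(\theta_1+k\theta_2)+O(\iota^2)$ for $j$ in group $k$. So $\tilde\EE\tanh\Phi_i$ is a function $E(\sigma_i,s_i)$. Let $Y_k=\sum_{j:\sigma_j=k}s_j=(n\bar s+kY)/2$. Passing from type $(a,-)$ to type $(a,+)$ changes exactly $|Y_k|$ of the edge probabilities towards group $k$, each by $2\delta\,\mathrm{sign}(Y_k)(1+O(\iota))$.

Interpolate these probabilities linearly. Along the interpolation $\Phi_i$ has variance $O(1)$ and mean at most $L+O(1)$ in absolute value, so the mean $E'$ of $\tanh'\Phi_i$ is at least $c$. The derivative of the mean of $\tanh\Phi_i$ is
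\[
\sum_{k=\pm1}2\delta Y_k\big[\iota(\theta_1+k\theta_2)E'+O(\iota^2)\big]=\frac1n\Big[2\eta YE'+O\big(Y+\sqrt{n\log n}\big)\Big].
\]
Writing $n_a$ for the size of group $a$, we conclude that
\[
\tilde\EE V=\sum_{a=\pm1}\Big[\frac{n_a}2\big(E(a,+)-E(a,-)\big)+O(|Y_a|)\Big]\geq2c_3\eta Y-C\big(Y+\sqrt{n\log n}\big),
\]
where $c_3$ and $C$ do not depend on $C_0$. For large $C_0$ this gives $\tilde\EE V-Y-1\geq c_3\eta Y$. Since $|\nabla_eV|\leq C\iota$ and $|\nabla V|^2\leq Cn$, Lemma \ref{lm:conc} yields
\[
\tilde\PP(\cG Y<1)\leq C\exp(-c\eta^2Y^2/n)\leq C\exp(-\eta Y^2/n).
\]
By \eqref{eq:first} and \eqref{eq:tilt}, the remaining part of $\Omega_\theta$ also has polynomial expected mass. Sum over $\theta$ and apply Markov's inequality.

\paragraph{Case 3: $1/2<\eta<C_0$ and $\max\{|\theta_0|,|\theta_1|\}>\eps_1$.} Let $V=\sum_i|(W\one)_i|$ and $\sigma\in\Omega$. Under both $\PP$ and $\tilde\PP$, the variable $(W\one)_i$ is a sum of independent terms of size $O(\iota)$ with total variance $1+o(1)$. Its mean is $0$ under $\PP$ and $\theta_0+\theta_1(\sigma_i+\bar\sigma)+o(1)$ under $\tilde\PP$. In at least one group, the latter has absolute value at least $\eps_1/3$. The central limit theorem gives $\tilde\EE V\geq\EE V+2c_4n$, with $c_4>0$ independent of $\theta$ and $\sigma$.

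By Lemma \ref{lm:conc}, the event $\{V\leq\EE V+c_4n\}$ has $\PP$-probability $1-o(1)$ and $\tilde\PP$-probability at most $e^{-cn}$. By \eqref{eq:first}, $\EE\mu_\theta(\Omega)\leq e^{o(n)}$. So \eqref{eq:tilt} shows that, with probability $1-o(1)$, the measures in this case give $\Omega$ total mass at most $e^{-cn}$. They are absorbed by $\cD^+$.

\paragraph{Case 4: $1/2<\eta<C_0$ and $|\theta_0|,|\theta_1|\leq\eps_1$.} This range contains the critical value $\eta=1$. We replace the term $\eta Y^2/(2n)$ by an external field $y$. On
\[
\cP=\{(\theta,y):|\theta_0|,|\theta_1|\leq\eps_1,\ 0\leq\eta\leq C_0,\ |y|\leq\lambda^{-1/3}\},
\]
define a probability measure $\nu$ on the whole cube, its log-normalizer $\Psi$, and a weight $w$ by
\[
\nu_{\theta,y}(\sigma)=\mu_\theta(\sigma)\exp\Big(yY-\frac{\eta Y^2}{2n}-\Psi(\theta,y)\Big),\qquad
w(\theta,y)=\exp\Big(\Psi(\theta,y)-\frac{ny^2}{2\eta}\Big).
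\]
At $\eta=0$ we use $w$ only for $y=0$, and then $w=e^\Psi$. For $\eta>0$,
\[
w\nu_{\theta,y}=\mu_\theta\exp\big(-n(y-\eta Y/n)^2/(2\eta)\big).
\]
Thus $w\nu_{\theta,y}\leq\mu_\theta$, with equality when $y=\eta Y/n$. On $\Omega$, the measure $\mu_\theta$ is therefore bounded by a sum of at most $n+1$ measures $w\nu_{\theta,y}$ with $y^2\leq C/\lambda$. It remains to prove
\begin{equation}\label{eq:goal}
w(\theta,y)\,\nu_{\theta,y}(f^2)\leq n^C\cD^+(f)
\end{equation}
for these parameters, and for $(\theta,y)=(0,0)$, which gives the first inequality of the lemma. Put
\[
Q(\theta)=n\theta_0^2+n\theta_1^4+\lambda^2\theta_1^2,\qquad\Lambda(y)=ny^4+\log n,\qquad\theta^t=(t\theta_0,t\theta_1,\theta_2).
\]

\begin{lemma}\label{lm:free}
If $\eps_1$ is small, then with probability $1-o(1)$ the following hold for all $(\theta,y)\in\cP$, with $\nu=\nu_{\theta,y}$.
\begin{enumerate}
\item[(a)] $\var_\nu(f)\leq2\sum_{\sigma\sim\sigma'}\min\{\nu(\sigma),\nu(\sigma')\}(f(\sigma)-f(\sigma'))^2$ for all $f$.
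\item[(b)] $|\Psi(\theta,y)-ny^2/2|\leq C(Q(\theta)+\Lambda(y))$.
\item[(c)] $\Psi(\theta,y)-\Psi(\theta^t,y)\leq\int_t^1\big(C\Lambda(y)-cQ(\theta^r)\big)\frac{dr}r+C\log n$ for all $t\in[1/n,1]$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec:free}. By \eqref{eq:identity}, $\EE[e^\Psi\nu(\sigma)]\leq2^{-n}e^{o(n)}$ for every $\sigma$. So, by Markov's inequality on a fine grid, we may also assume that $w\nu(S_\alpha^c)\leq e^{-cn}$ throughout $\cP$. Together with (a) and \eqref{eq:sandwich}, this gives
\begin{equation}\label{eq:var}
w\var_\nu(f)\leq n^C\cD^+(f).
\end{equation}
Assume $y\geq0$ by symmetry. We construct a path in $\cP$ along which $\log w$ never falls more than $C\log n$ below its initial value.

\emph{First segment.} Follow $\theta^t$ from $t=1$ until $Q\leq C_2\Lambda(y)$. This happens at some $t\geq1/n$. If $C_2$ is large, the integrand in (c) is negative on this segment. The inequality $Q\leq C_2\Lambda(y)$ remains true on the next two segments.

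\emph{Second segment.} Increase $\theta_2$ until $\eta=C_0$. If $ny^4\leq\log n$, then $\Psi$ varies by $O(\log n)$ by (b), and $-ny^2/(2\eta)$ does not decrease. This covers the starting point $(0,0)$. Otherwise $\eta>1/2$ and $\Psi=ny^2/2+O(ny^4)$. Direct differentiation gives $\partial_{\theta_2}^2\Psi\geq-2\sum_eX_e^2\geq-Cn$. Compare $\theta_2$ with $\theta_2-cy^2$, which is nonnegative for small $c$ since $y^2\leq C/\lambda$. We obtain $\partial_{\theta_2}\Psi\geq-Cny^2$. As $\lambda\to\infty$,
\[
\partial_{\theta_2}\log w\geq ny^2\big(\lambda/(2C_0^2)-C\big)>0 .
\]

\emph{Third segment.} Increase $y$ to $\lambda^{-1/3}$. While $ny^4\leq\log n$, (b) gives $\log w=(1-1/C_0)ny^2/2+O(\log n)$. Afterwards, convexity in $y$ and (b) give
\[
\nu(Y)=\partial_y\Psi\geq\frac{\Psi(\theta,y)-\Psi(\theta,0)}y\geq\frac{ny}2-Cny^3\geq\frac{ny}3,
\]
so $w$ increases because $C_0\geq4$.

At the end of the path $\nu(Y)\geq n\lambda^{-1/3}/3\gg n\omega_*$, and $\var_\nu(Y)\leq Cn$ by (a). So $f=0$ with $\nu$-probability at least $1/2$, which implies $\nu(f)^2\leq2\var_\nu(f)$ there. The path has bounded length. The derivative of $\nu(f)$ along it is the covariance of $f$ with a function bounded by $Cn^2$, so it is at most $Cn^2\var_\nu(f)^{1/2}$ in absolute value. Integrating back along the path and using \eqref{eq:var} proves \eqref{eq:goal}. \qed

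\subsection{Proof of Lemma \ref{lm:free}}\label{sec:free}

Write $\av\cdot$, $\var$ and $\cov$ for moments under $\nu_{\theta,y}$. A dot denotes the derivative $\theta_0\partial_{\theta_0}+\theta_1\partial_{\theta_1}$. Put
\[
\Xi=Q(\theta)+\Lambda(y),\qquad m=\av\sigma,\qquad z=\tfrac12\theta_0\one+\theta_1m,
\]
so that $\av{\dot\theta_e}=z_i+z_j$ and $\theta_e=\dot\theta_e+\theta_2\sigma_e$.

\paragraph{Step 1: the measures are at high temperature.} Let
\[
\cA=\{\|W\|\leq\eps_1\lambda/C_0,\ \|W\one\|\leq2\sqrt n\}.
\]
We claim that $\PP(\cA^c)\leq e^{-c\log^2n}$. A convex $1$-Lipschitz function of independent $[0,1]$-valued variables deviates from its median by $x$ with probability at most $4e^{-x^2/4}$ \cite{Ta}. Apply this to $\|A-\EE A\|/\sqrt2$, whose median is $O(1/\iota)$, with $x\asymp\lambda/\iota\gtrsim\log n$. For the second condition, apply Lemma \ref{lm:conc} to $V=(n+\|W\one\|^2)^{1/2}$. It has $\EE V\leq\sqrt{3n}$ and $|\nabla_eV|\leq C\iota(1+|(W\one)_i|+|(W\one)_j|)/V$, so $|\nabla V|\leq C$. This proves the claim. All quantities averaged below are bounded by $n^C$, so $\cA^c$ contributes $o(1)$ to their expectations.

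The measure $\nu$ is proportional to $e^{\cH}$, where $\cH=\frac12\sigma^TJ\sigma+h^T\sigma$. Expanding $\log(1+X_e\theta_e)$ in the basis $1,\sigma_i+\sigma_j,\sigma_e$ gives
\[
J_e=\theta_2W_e+O(|\theta|^2X_e^2),\qquad\dot J_e=O\big((|\theta_0|+\theta_1^2)X_e^2\big).
\]
Both $h_i-ys_i$ and $\dot h_i$ have the form $\theta_1\sum_{j\ne i}(X_{ij}+O(X_{ij}^2))$. The matrix $(X_{ij}^2)$ is dominated entrywise by $\iota^2(A+\bar p^2\one\one^T)$, whose norm on $\cA$ is at most $C+\iota\|W\|\leq C$. So on $\cA$, for small $\eps_1$,
\[
\|J\|\leq\tfrac14,\quad\|\dot J\|\leq C(|\theta_0|+\theta_1^2),\quad\|h\|\leq C\sqrt n(|\theta_1|+|y|),\quad\|\dot h\|\leq C\sqrt n|\theta_1|,
\]
and $\sum_eX_e^2\leq Cn$.

Theorem 1 of \cite{EKZ} states that an Ising measure with interaction $0\preceq J'\prec\mathrm{Id}$ and any external field satisfies
\[
(1-\|J'\|)\var(f)\leq\sum_{\sigma\sim\sigma'}\frac{\nu(\sigma)\nu(\sigma')}{\nu(\sigma)+\nu(\sigma')}(f(\sigma)-f(\sigma'))^2.
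\]
Taking $J'=J+\mathrm{Id}/4$ proves (a). It also gives $\var(f)\leq2\sum_i\av{(\partial_if)^2}$ for multilinear $f$.

In particular, the covariance matrix of $\sigma$ is at most $2\,\mathrm{Id}$ for every field. This matrix is the Jacobian of $h\mapsto m$, and $m=0$ at $h=0$, so $\|m\|\leq2\|h\|$. We obtain the following bounds on $\cA$:
\begin{gather}
\|m\|^2\leq Cn(\theta_1^2+y^2),\qquad\|z\|^2+\frac1n\sum_e\av{\sigma_e}^2\leq C\Xi,\qquad\var(\dot\cH)\leq Cn(\theta_0^2+\theta_1^2),\label{eq:basic}\\
\sum_e\var(\sigma_i+\sigma_j)\geq(n-2)(n-\|m\|^2)\geq n^2/2.\label{eq:varlow}
\end{gather}
Furthermore $\var(\sum_ea_e\sigma_e)\leq4\|\av{\sigma\sigma^T}\|\sum_ea_e^2$. By duality, every function $G$ satisfies
\begin{equation}\label{eq:dual}
\sum_i\cov(G,\sigma_i)^2\leq2\var(G),\qquad\sum_e\cov(G,\sigma_e)^2\leq C(1+\|m\|^2)\var(G).
\end{equation}

\paragraph{Step 2: gradients.} Switching $A_e$ multiplies the weight of $\sigma$ by $1\pm\iota\vartheta_e$, where
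\[
\vartheta_e=\frac{\theta_e}{1+X_e\theta_e}=a_e+b_e(\sigma_i+\sigma_j)+c_e\sigma_e,\qquad b_e=(1+o(1))\theta_1,\quad c_e=o(1).
\]
Thus $\nabla_e\Psi=\pm\log(1\pm\iota\av{\vartheta_e})$. With $\iota_e=\iota/(1\pm\iota\av{\vartheta_e})=(1+o(1))\iota$,
\begin{equation}\label{eq:grad}
\nabla_e\dot\Psi=\iota_e\big[\av{\dot\vartheta_e}+\cov(\dot\cH,\vartheta_e)\big],\qquad
\nabla_e(m_i+m_j)=\iota_e\cov(\sigma_i+\sigma_j,\vartheta_e).
\end{equation}
We have $\vartheta_e=\theta_e+O(|X_e|)$, $\dot\vartheta_e=\dot\theta_e+O(|X_e|)$ and $p\iota^2\leq C/n$. By \eqref{eq:basic} and \eqref{eq:dual}, on $\cA$,
\begin{equation}\label{eq:lip}
|\nabla\Psi|^2\leq C\Xi,\qquad|\nabla\dot\Psi|^2\leq C\Xi+C(\theta_1^2+y^2+1/n)\var(\dot\cH)\leq C\Xi.
\end{equation}

\paragraph{Step 3: means.} Let $\av\cdot_e$ and $\cov_e$ refer to $\nu$ with the factor $1+X_e\theta_e$ removed. These do not depend on $A_e$. Let $\tilde X_e=X_e/(1+X_e\av{\theta_e}_e)$. For every $G$,
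\[
\av G=\av G_e+\tilde X_e\cov_e(G,\theta_e).
\]
The mean of $\tilde X_e$ over $A_e$ is $\lambda s_e/n-v_e\av{\theta_e}_e$, where $v_e\asymp1/n$ is the mean of $X_e\tilde X_e$ over $A_e$.

The derivative of $\Psi$ in a direction $\theta'$ is $\partial_{\theta'}\Psi=\sum_e\tilde X_e\av{\theta'_e}_e-\lambda\theta_2'\av{Y^2}/(2n)$. Average each summand over $A_e$. In the resulting term $(\lambda s_e/n)\av{\theta'_e}_e$, use the last display to return to $\av{\theta_e'}$. This gives
\begin{equation}\label{eq:mean}
\EE\,\partial_{\theta'}\Psi=\EE\Big[\cR(\theta')-\sum_ev_e'\cov_e(\theta'_e,\theta_e)-\sum_ev_e\av{\theta'_e}_e\av{\theta_e}_e\Big],
\end{equation}
where $v_e'=(\lambda s_e/n)(\lambda s_e/n-v_e\av{\theta_e}_e)=(1+o(1))\lambda^2/n^2$ and, by \eqref{eq:identity},
\[
\cR(\theta')=\lambda\bar s\theta_1'\,s^Tm+\frac{n\lambda\bar s^2\theta_0'}2-\lambda\Big(\frac{\theta_0'+\theta_2'}2+\frac{\theta_1'\one^Tm}n\Big).
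\]

First apply \eqref{eq:mean} at the points $t\theta$, $0\leq t\leq1$, with $\theta'=\theta$. The bounds on $m$ and $\av{\sigma_e}$ in \eqref{eq:basic} hold at all these points. The three terms are $O(\sqrt{\Xi\log n})$, $O(\lambda^2\theta_1^2+1)$ and $O(\Xi)$. Since $\Psi(0,y)=n\log\cosh y$,
\begin{equation}\label{eq:meanb}
\EE\Psi(\theta,y)=ny^2/2+O(\Xi).
\end{equation}

Next apply it at $\theta$ with $\theta'=(\theta_0,\theta_1,0)$. Removing one factor changes $\nu$ by a density $1+O(|X_e|)$. Using $x(x+x')\geq x^2/2-x'^2/2$, we get
\begin{align*}
\cov_e(\dot\theta_e,\theta_e)&\geq\tfrac14\theta_1^2\var(\sigma_i+\sigma_j)-\theta_2^2,\\
\av{\dot\theta_e}_e\av{\theta_e}_e&\geq\tfrac14(z_i+z_j)^2-\theta_2^2\av{\sigma_e}^2-CX_e^2.
\end{align*}
Since $\sum_e(z_i+z_j)^2\geq(n-2)\|z\|^2$, the bounds \eqref{eq:basic} and \eqref{eq:varlow} give
\begin{equation}\label{eq:radial}
\EE\dot\Psi\leq C\sqrt{\Xi\log n}+C\theta_2^2\,\Xi-c\lambda^2\theta_1^2-c\,\EE\|z\|^2.
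\end{equation}

To bound $\EE\|z\|^2$ from below, we correlate $z$ with the degrees. For any function $V$ of $A$, $\EE[W_eV]=\iota^{-1}\EE[W_e^2]\,\EE\nabla_eV$. Also $\cov(\sigma_i+\sigma_j,\sigma_e)=(m_i+m_j)(1-\av{\sigma_e})$. By \eqref{eq:grad}, \eqref{eq:varlow} and \eqref{eq:basic},
\[
\EE[z^TW\one]=\theta_1\sum_e\EE[W_e(m_i+m_j)]\geq cn\theta_1^2-o(1)\,n|\theta_1|(|\theta_1|+|y|)-1.
\]
As $\EE\|W\one\|^2\leq2n$, Cauchy--Schwarz yields $n\theta_1^4\leq C\EE\|z\|^2+C\Lambda$. The inequality $n\theta_0^2\leq8\|z\|^2+8\theta_1^2\|m\|^2$ gives the same bound for $n\theta_0^2$. Since $\theta_2=o(1)$, \eqref{eq:radial} becomes
\begin{equation}\label{eq:meanc}
\EE\dot\Psi\leq C\Lambda(y)-cQ(\theta).
\end{equation}

\paragraph{Step 4: concentration.} We have $|\nabla_e\Psi|\leq C\iota$ for every $A$. So the second part of Lemma \ref{lm:conc}, with \eqref{eq:lip} and \eqref{eq:meanb}, proves (b) at a fixed point with probability at least $1-n^{-100}$.

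For (c), let $V=\Psi(\theta,y)-\Psi(\theta^t,y)=\int_t^1\dot\Psi(\theta^r,y)\,dr/r$. Again $|\nabla_eV|\leq C\iota$. By Minkowski's inequality, $|\nabla V|\leq C\int_t^1\sqrt{Q(\theta^r)+\Lambda}\,dr/r$ on $\cA$. With \eqref{eq:meanc}, the same lemma gives, with probability at least $1-n^{-100}$,
\[
V\leq\int_t^1\Big(C\Lambda-cQ(\theta^r)+C\sqrt{(Q(\theta^r)+\Lambda)\log n}\Big)\frac{dr}r+C\log n.
\]
The square root is absorbed by the other two terms because $\Lambda\geq\log n$. Both sides of (b) and (c) are $O(n^3)$-Lipschitz in $(\theta,y,t)$. A union bound over a grid of mesh $n^{-4}$ completes the proof. \qed

\subsection{A technical lemma}\label{sec:tech}

For a function $V$ of the edges, let $\nabla_eV=V|_{A_e=1}-V|_{A_e=0}$ and $|\nabla V|^2=2p\sum_e(\nabla_eV)^2$.

\begin{lemma}\label{lm:conc}
Suppose the $A_e$ are independent Bernoulli variables with means at most $2p$, and $|\nabla_eV|\leq1$ for all $e$ and $A$.
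\begin{enumerate}
\item If $|\nabla V|\leq v$ always, then $\PP(|V-\EE V|\geq x)\leq C\exp(-c\min\{x,x^2/v^2\})$.
\item If $|\nabla V|\leq v$ outside an event of probability $e^{-c\log^2n}$, then $|V-\EE V|\leq C(v\sqrt{\log n}+\log n)$ with probability at least $1-n^{-100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\EE V=0$. Let $A^t$ be obtained by keeping each $A_e$ with probability $t$ and resampling it otherwise. We use the covariance representation (cf.\ \cite{BGH})
\[
\EE[GV]=\int_0^1\sum_e\mathrm{Var}(A_e)\,\EE\big[\nabla_eG(A)\,\nabla_eV(A^t)\big]\,dt,
\]
which can be checked on products of centered coordinates. For even $k$, take $G=V^{k-1}$, so that $|\nabla_eG|\leq k(|V|+1)^{k-2}|\nabla_eV|$. The Cauchy--Schwarz and H\"older inequalities give
\[
\|V\|_{L^k}^k\leq k\,(\|V\|_{L^k}+1)^{k-2}\,\big\||\nabla V|\big\|_{L^k}^2.
\]
If $\|V\|_{L^k}\geq k$, the middle factor is at most $e\|V\|_{L^k}^{k-2}$. Hence in all cases
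\[
\|V\|_{L^k}\leq k+\sqrt{ek}\,\big\||\nabla V|\big\|_{L^k}.
\]
The first claim follows from Markov's inequality by optimizing $k$. For the second, take $k$ close to $c'\log n$ with $c'$ small. Since $|\nabla V|\leq n$ always, $\||\nabla V|\|_{L^k}\leq v+1$. Apply Markov's inequality at a large constant multiple of the resulting bound.
\end{proof}

\end{document}
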